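\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage{enumitem}
\setlist[enumerate,1]{label={(\roman*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}{Claim}[thm]
\newtheorem*{thma}{Theorem A}
\newtheorem*{corb}{Corollary B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{cord}{Corollary D}
\newtheorem*{etheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand\zfc{\textsf{\textup{ZFC}}}
\newcommand\s{\subseteq}
\newcommand\I{\mathcal I}
\newcommand\J{\mathcal J}
\newcommand\B{\mathcal B}
\newcommand\cat{{}^\smallfrown}
\DeclareMathOperator\du{\bigtriangledown}

\title{A short proof of a Ramsey theorem for the reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Galvin conjectured in 1970 that any finite colouring of the pairs of reals uses at most two colours on some topological copy of the rationals. Raghavan and Todor{\v c}evi{\'c} derived this from large cardinals, with the reals replaced by any regular space that has a point-countable base and is not left-separated. In 2024 Inamdar proved their theorem in $\zfc$ by means of Galvin--Hajnal ranks. We give a short and elementary $\zfc$ proof of the full theorem. It uses no ranks, games or elementary submodels, and rests on one finite minimisation and a covering property of normal ideals.
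\end{abstract}
\maketitle

\section{Introduction}

This note contains a short proof of the following theorem.

\begin{thma}[Inamdar, \cite{inamdar}]
Suppose that $X\s\mathbb R$ is uncountable, $0<K<\omega$, and $c:[X]^2\to K$. Then $X$ has a subset $Y$, homeomorphic to $\mathbb Q$, with $|c``[Y]^2|\le 2$.
\end{thma}

We obtain it from Inamdar's general theorem on topological spaces, stated as Theorem~C below. The case $X=\mathbb R$ is the conjecture which Galvin made in 1970 (see \cite{baumgartner,RT}).

\begin{corb}
Every colouring of $[\mathbb R]^2$ with finitely many colours takes at most two values on the pairs from some homeomorphic copy of $\mathbb Q$.
\end{corb}

We recall the background briefly; there is a much fuller account in \cite[\S1]{inamdar}. Ramsey's Theorem \cite{ramsey} gives an infinite monochromatic set for any finite colouring of $[\mathbb N]^2$. Sierpi\'nski \cite{sierpinski33} coloured a pair of reals according to whether a fixed well-ordering agrees on it with the usual order. A non-empty monochromatic set for this colouring has an isolated point, so two colours are needed in Theorem~A. Galvin showed that two colours suffice on an order-isomorphic copy of $\mathbb Q$, even when only $[\mathbb Q]^2$ is coloured (see \cite[\S6.3]{todorcevic}). For topological copies, however, no countable space will do.

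\begin{etheorem}[Baumgartner, \cite{baumgartner}]
The pairs from any countable Hausdorff space can be coloured by natural numbers in such a way that every colour occurs on every subspace homeomorphic to $\mathbb Q$.
\end{etheorem}

Shelah \cite{shelah276} proved that a strengthening of Corollary~B is consistent relative to large cardinals. The first direct implication came in 2018.

\begin{etheorem}[Raghavan and Todor{\v c}evi{\'c}, \cite{RT}]
The statement of Theorem~A follows from the existence of a Woodin cardinal, and also from the existence of a strongly compact cardinal.
\end{etheorem}

Eisworth \cite{eisworth} reduced the assumption to a Ramsey cardinal, and Inamdar \cite{inamdar} removed it. As far as we know, Inamdar's is the only previous proof in $\zfc$.

\subsection{The theorem for topological spaces}
Throughout, spaces are Hausdorff.

\begin{definition}
A base of a space $X$ is \emph{point-countable} if each point of $X$ lies in only countably many of its members. The space $X$ is \emph{left-separated} if it can be well-ordered so that the predecessors of each point form a closed set.
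\end{definition}

The next statement is \cite[Theorem~D]{inamdar}. It is also the main theorem of \cite{RT}, with the large cardinal hypothesis omitted.

\begin{thmc}[Inamdar]
Suppose that the regular space $X$ has a point-countable base and is not left-separated. If $0<K<\omega$ and $c:[X]^2\to K$, then $X$ has a subspace $Y$, homeomorphic to $\mathbb Q$, with $|c``[Y]^2|\le2$.
\end{thmc}

\begin{proof}[Proof of Theorem~A]
An uncountable $X\s\mathbb R$ is regular and second countable. Given a well-ordering of $X$, let $Z$ be its initial segment of type $\omega_1$. A countable dense subset of $Z$ lies below some $z\in Z$, and then $z$ is in the closure of its predecessors. Hence $X$ is not left-separated, and Theorem~C applies.
\end{proof}

Metric spaces have point-countable bases, and a left-separated metric space is $\sigma$-discrete \cite{fleissner}. Thus Theorem~C also gives the following, as in \cite{RT,inamdar}.

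\begin{cord}
The conclusion of Theorem~C holds for every metric space which is not $\sigma$-discrete.
\end{cord}

\subsection{Structure of the paper}
Section~\ref{secnotation} fixes notation and states the one result that the proof of Theorem~C quotes. Section~\ref{secideals} defines normal ideals and proves the covering lemma. Section~\ref{secstart} turns the hypotheses on $X$ into a normal ideal. Three steps remain. In Section~\ref{secRT} we build $Y$ from a \emph{winning pair}, which consists of an ideal and a set of colours. In Section~\ref{secchoice} we choose an ideal and two colours, and in Section~\ref{secmain} we show that they form a winning pair.

\subsection{Discussion of the proof}
The three-step plan is that of \cite{inamdar}. Winners, and the construction of $Y$ from them, are due to Raghavan and Todor{\v c}evi{\'c} \cite{RT}, and our linked sets are a symmetric version of their saturated pairs. Varying the normal ideal, and using normality to compare saturation over different ideals, are ideas from \cite{eisworth} and \cite{inamdar}. Lemma~\ref{hull} is a form of one direction of a theorem of Fleissner \cite{fleissner}. We prove all that we use of this material. The simplification comes from two changes.

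The first concerns the step for which large cardinals were originally needed. To get a winner, one must find a suitable decreasing sequence of positive sets with non-empty intersection. In \cite{RT} and \cite{eisworth} this comes from forms of precipitousness. Inamdar first finds an ideal $\I$ such that \emph{every} normal extension of $\I$ has a positive pair which is saturated over $\I$. He then assumes that there is no winner, attaches a well-founded tree to each countable model, and reaches a contradiction by a method of Shelah \cite{shelah881}. This requires Galvin--Hajnal ranks and an operator on ideals defined from them \cite[\S3.1 and \S7]{inamdar}.

Our observation is that none of this is needed once one has such an $\I$. If a family of sets has a positive member for every normal extension of $\I$, then together with $\I$ it generates the improper normal ideal. So a single diagonal union of its members covers almost everything. Coverings of this kind can be iterated $\omega$ times at the cost of one null set, and every point outside that set is a winner. The description of a generated normal ideal by diagonal unions is standard (for a recent use in pcf theory, see \cite{eisworthcov}). What is new is its use in place of the rank argument.

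The second change concerns the choice of $\I$. We attach to two sets $S,T$ a set of colours $C(S,T)$ which does not depend on any ideal. Then $\I$ and the two colours are found by a finite minimisation, and nothing has to be transferred from one ideal to another. The resulting Lemma~\ref{choice} is our version of \cite[Lemma~6.7]{inamdar}, and its proof replaces all of \cite[\S6]{inamdar}.

\section{Notation and preliminaries}\label{secnotation}
We identify $K$ with $\{0,\dots,K-1\}$, write $[X]^2$ for the set of two-element subsets of $X$, and write $c(x,y)$ for $c(\{x,y\})$. The set of finite sequences from $M$ is ${}^{<\omega}M$, and $s\cat t$ is the concatenation of $s$ and $t$.

Call a set $M$ \emph{sequence-closed} if $\omega\cup{}^{<\omega}M\s M$. Every set is included in a sequence-closed set, for instance in $V_\lambda$ for a large limit ordinal $\lambda$.

The following combines Urysohn's Metrisation Theorem with Sierpi\'nski's characterisation of the rationals \cite{sierpinski20}.

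\begin{fact}\label{rationals}
A non-empty, countable, first countable, regular space without isolated points is homeomorphic to $\mathbb Q$.
\end{fact}

\section{Normal ideals}\label{secideals}
Let $H$ be sequence-closed, and let $\Lambda$ be a family of sequence-closed subsets of $H$. The \emph{diagonal union} of sets $A_a\s\Lambda$, indexed by the elements $a$ of some $D\s H$, is
\[
\du_{a\in D}A_a:=\{M\in\Lambda\mid M\in A_a\text{ for some }a\in D\cap M\}.
\]

\begin{definition}
A family $\I$ of subsets of $\Lambda$ is a \emph{normal ideal} if
\begin{enumerate}
\item $\I$ is closed under subsets and under diagonal unions;
\item $\{M\in\Lambda\mid a\notin M\}\in\I$ for each $a\in H$;
\item $\Lambda\notin\I$.
\end{enumerate}
\end{definition}

So our normal ideals are always fine and proper. They are closed under countable unions, since $\omega\s M$ for all $M\in\Lambda$. Members of $\I$ are \emph{$\I$-null}, and the other subsets of $\Lambda$ are \emph{$\I$-positive}. ``Almost every'' means ``outside a null set''. An ideal left unnamed in these phrases is always the one called $\I$.

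\begin{lemma}[Covering lemma]\label{cover}
Let $\I$ be a normal ideal, $A\s\Lambda$, and $\mathcal S$ a family of subsets of $\Lambda$. Suppose that for every normal ideal $\J\supseteq\I$ with $\Lambda\setminus A\in\J$, some member of $\mathcal S$ is $\J$-positive. Then there are $D\s H$ and $S_a\in\mathcal S$, for $a\in D$, such that $A\setminus\du_{a\in D}S_a\in\I$.
\end{lemma}

\begin{proof}
Let $\J$ consist of the $Z\s\Lambda$ for which there are $D\s H$ and $S_a\in\mathcal S$, for $a\in D$, with $(Z\cap A)\setminus\du_{a\in D}S_a\in\I$. We must show that $\Lambda\in\J$. Clearly $\J$ is closed under subsets. Taking $D=\emptyset$ shows that $\I\s\J$ and $\Lambda\setminus A\in\J$, and taking $D=\{0\}$ shows that $\mathcal S\s\J$.

Also $\J$ is closed under diagonal unions. Indeed, let $Z_b\in\J$ for $b\in D'\s H$, as witnessed by $\langle S_{\langle b,a\rangle}\mid a\in D_b\rangle$, and let $E_b:=(Z_b\cap A)\setminus\du_{a\in D_b}S_{\langle b,a\rangle}\in\I$. Put $D:=\{\langle b,a\rangle\mid b\in D',\ a\in D_b\}\s H$. Since $a,b\in M\in\Lambda$ implies $\langle b,a\rangle\in M$,
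\[
\bigl(A\cap\du_{b\in D'}Z_b\bigr)\setminus\du_{t\in D}S_t\ \s\ \du_{b\in D'}E_b\ \in\ \I.
\]
So if $\Lambda\notin\J$, then $\J$ is a normal ideal which contradicts the hypothesis.
\end{proof}

\section{Setting up the proof}\label{secstart}
Let $X$, $K$ and $c$ be as in Theorem~C. The following objects are fixed for the rest of the paper.
\begin{itemize}
\item $\B$ is a point-countable base of $X$. For $x\in X$, the sequence $\langle U_{x,k}\mid k<\omega\rangle$ lists $\B_x:=\{U\in\B\mid x\in U\}$, possibly with repetitions.
\item $H$ is a sequence-closed set with $X\cup\B\s H$.
\item $\Lambda$ is the family of all sequence-closed $M\s H$, of any cardinality, such that $\B_x\s M$ for some $x\in X\setminus M$.
\item For $M\in\Lambda$, the point $x_M\in X$ is chosen so that $x_M\notin M$ and $\B_{x_M}\s M$.
\end{itemize}
For $U\in\B$ we write $[U]:=\{M\in\Lambda\mid x_M\in U\}$.

The next lemma is the only place where we use that $X$ is not left-separated.

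\begin{lemma}\label{hull}
For every $f:H\to H$, some $M\in\Lambda$ is closed under $f$.
\end{lemma}

\begin{proof}
Suppose not. Call $M\s H$ \emph{stable} if it is sequence-closed, is closed under $f$, and includes $\B_y$ for each $y\in M\cap X$. If $M$ is stable and $x\in\overline{M\cap X}$, then every member of $\B_x$ contains a point of $M\cap X$, so $\B_x\s M$. As $M\notin\Lambda$, it follows that $x\in M$. Thus $M\cap X$ is closed in $X$ for every stable $M$.

We show by induction on $|M|$ that $M\cap X$ is left-separated for every stable $M$. Taking $M=H$ then gives a contradiction. If $M$ is countable, any well-ordering of type at most $\omega$ will do. Otherwise, enumerate $M$ in type $\kappa:=|M|$, and for $\alpha<\kappa$ let $M_\alpha$ be the least stable set containing the first $\alpha$ elements. These sets form a continuous increasing chain with union $M$, and $|M_\alpha|\le|\alpha|+\aleph_0<\kappa$ because $\B$ is point-countable. So each $M_\alpha\cap X$ has a left-separating well-ordering $<_\alpha$.

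For $x\in M\cap X$ let $\alpha(x)$ be the least $\alpha$ with $x\in M_\alpha$; it is $0$ or a successor. Well-order $M\cap X$ by the value of $\alpha(x)$, breaking ties by $<_{\alpha(x)}$. If $\alpha(x)=\beta+1$, then the predecessors of $x$ form the set
\[
(M_\beta\cap X)\cup\{y\in M_{\beta+1}\cap X\mid y<_{\beta+1}x\},
\]
which is a union of two closed subsets of $X$. If $\alpha(x)=0$, they form the closed set $\{y\in M_0\cap X\mid y<_0x\}$.
\end{proof}

\begin{lemma}\label{exists}
There is a normal ideal on $\Lambda$.
\end{lemma}

\begin{proof}
Take the family of all $A\s\Lambda$ for which there is an $f:H\to H$ such that no member of $A$ is closed under $f$. It is closed under subsets, and by Lemma~\ref{hull} it does not contain $\Lambda$. It contains $\{M\in\Lambda\mid a\notin M\}$, as the constant function with value $a$ shows. Finally, if $f_a$ is a witness for $A_a$ for each $a\in D$, then any $f:H\to H$ with $f(\langle a,b\rangle)=f_a(b)$ for all $a\in D$ and $b\in H$ is a witness for $\du_{a\in D}A_a$.
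\end{proof}

\section{The Raghavan--Todor{\v c}evi{\'c} construction}\label{secRT}
The notions of this section depend on a normal ideal $\I$ on $\Lambda$ and a set of colours $L\s K$. For $x\in X$ put
\[
G(x):=\{N\in\Lambda\mid x_N\ne x\text{ and }c(x,x_N)\in L\}.
\]

\begin{definition}
Positive sets $S$ and $T$ are \emph{linked} (over $\I$ and $L$) if
\begin{enumerate}
\item for each positive $T'\s T$, the set $T'\cap G(x_M)$ is positive for almost every $M\in S$;
\item for each positive $S'\s S$, the set $S'\cap G(x_N)$ is positive for almost every $N\in T$.
\end{enumerate}
\end{definition}

This relation is symmetric, and it persists when $S$ and $T$ are replaced by positive subsets.

\begin{definition}
Let $A\s\Lambda$. An element $M\in A$ is a \emph{winner in $A$} if there are positive sets
\[
W_k\s A\cap G(x_M)\cap[U_{x_M,k}]\qquad(k<\omega)
\]
such that $W_k$ and $W_l$ are linked whenever $k\ne l$. We call $(\I,L)$ a \emph{winning pair} if there is a winner in every positive set.
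\end{definition}

\begin{theorem}[after Raghavan and Todor{\v c}evi{\'c}]\label{construction}
If $(\I,L)$ is a winning pair, then $c``[Y]^2\s L$ for some $Y\s X$ homeomorphic to $\mathbb Q$.
\end{theorem}

\begin{proof}
List ${}^{<\omega}\omega$ without repetition as $\langle s_n\mid n<\omega\rangle$, with each sequence appearing after its proper initial segments. Let
\[
R_0:=\{\langle\rangle\},\qquad R_{n+1}:=(R_n\setminus\{s_n\})\cup\{s_n\cat\langle k\rangle\mid k<\omega\}.
\]
Then $R_n$ is the set of minimal sequences outside $\{s_m\mid m<n\}$, and in particular $s_n\in R_n$. By recursion on $n$ we choose points $y_n\in X$ and positive sets $T^n_r$, for $r\in R_n$, so that
\begin{enumerate}
\item $T^n_r$ and $T^n_{r'}$ are linked whenever $r\ne r'$;
\item $T^n_r\s G(y_m)$ for all $m<n$;
\item $T^n_r\s[U_{y_m,k}]$ if $r=s_m\cat\langle k\rangle$.
\end{enumerate}
Begin with $T^0_{\langle\rangle}:=\Lambda$. Suppose that the sets $T^n_r$ and the points $y_m$, $m<n$, have been chosen. By (i), and since $R_n$ is countable, the set
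\[
A:=\{M\in T^n_{s_n}\mid T^n_r\cap G(x_M)\text{ is positive for all }r\in R_n\setminus\{s_n\}\}
\]
is positive. Take a winner $M$ in $A$, with witnesses $\langle W_k\mid k<\omega\rangle$, and put
\[
y_n:=x_M,\qquad T^{n+1}_{s_n\cat\langle k\rangle}:=W_k,\qquad T^{n+1}_r:=T^n_r\cap G(y_n)\quad(r\in R_n\setminus\{s_n\}).
\]
All these sets are positive. As $W_k\s T^n_{s_n}\cap G(y_n)\cap[U_{y_n,k}]$, conditions (ii) and (iii) persist. So does (i): the $W_k$ are pairwise linked, and every other pair consists of positive subsets of two sets linked at stage $n$.

Let $Y:=\{y_n\mid n<\omega\}$. Each $y_n$ is $x_M$ for some $M\in T^n_{s_n}$. So by (ii), $y_m\ne y_n$ and $c(y_m,y_n)\in L$ whenever $m<n$. By (iii), $y_n\in U_{y_m,k}$ when $s_n=s_m\cat\langle k\rangle$, so no point of $Y$ is isolated. Now apply Fact~\ref{rationals}.
\end{proof}

\section{Choosing the ideal and the colours}\label{secchoice}

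\begin{lemma}\label{choice}
There are a normal ideal $\I$ and a set $L\s K$ with $|L|\le2$ such that, for every normal ideal $\J\supseteq\I$, some two $\J$-positive sets are linked over $\I$ and $L$.
\end{lemma}

\begin{proof}
For $S,T\s\Lambda$ let
\[
C(S,T):=\{c(x_M,x_N)\mid M\in S,\ N\in T,\ x_M\in N\}.
\]
This makes sense, since $x_M\in N$ implies $x_M\ne x_N$. Say that a normal ideal \emph{realises} a pair $(P,Q)$ of subsets of $K$ if there are sets $S,T$, positive for that ideal, with
\begin{equation}\label{realise}
C(S,T)\s P\quad\text{and}\quad C(T,S)\s Q.
\end{equation}
By Lemma~\ref{exists} normal ideals exist, and each of them realises $(K,K)$. Choose a normal ideal $\I$ which realises as few pairs as possible. Among the pairs it realises, choose $(P,Q)$ with $|P|+|Q|$ least.

If $S,T$ are $\I$-positive and $M\in S$, then $x_M\in N$ for almost every $N\in T$, so $C(S,T)\ne\emptyset$. Hence $P$ and $Q$ are non-empty. Pick $i\in P$ and $j\in Q$, and let $L:=\{i,j\}$.

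Now let $\J\supseteq\I$ be a normal ideal. Every pair realised by $\J$ is realised by $\I$, so by the choice of $\I$ the two ideals realise the same pairs. Hence there are $\J$-positive sets $S,T$ satisfying \eqref{realise}. They are $\I$-positive, and we check that they are linked over $\I$ and $L$.

Let $T'\s T$ be $\I$-positive, and suppose for a contradiction that
\[
S':=\{M\in S\mid T'\cap G(x_M)\in\I\}
\]
is $\I$-positive. Put $D:=\{x_M\mid M\in S'\}$. By normality,
\[
T'':=T'\setminus\du_{x\in D}\bigl(T'\cap G(x)\bigr)
\]
is $\I$-positive. If $M\in S'$, $N\in T''$ and $x_M\in N$, then $N\notin G(x_M)$, and so $c(x_M,x_N)\ne i$. Thus $S'$ and $T''$ show that $\I$ realises $(P\setminus\{i\},Q)$, against the choice of $(P,Q)$. This proves the first clause in the definition of linked sets. The second follows on exchanging $(S,P,i)$ with $(T,Q,j)$.
\end{proof}

\section{The main lemma}\label{secmain}

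\begin{lemma}\label{main}
The pair $(\I,L)$ given by Lemma~\ref{choice} is a winning pair.
\end{lemma}

\begin{proof}
A \emph{splitting} of a set $A\s\Lambda$ is a pair $(S,T)$ of linked positive subsets of $A$ such that $T\cap G(x_M)$ is positive for every $M\in S$.

\begin{claim}\label{split}
For every $A\s\Lambda$ there are $D\s H$ and splittings $(S_a,T_a)$ of $A$, for $a\in D$, such that $A\setminus\du_{a\in D}S_a$ is null.
\end{claim}

\begin{proof}
Let $\J\supseteq\I$ be a normal ideal with $\Lambda\setminus A\in\J$. Lemma~\ref{choice} gives linked $\J$-positive sets $S,T$. Intersecting them with $A$, we may assume that $S,T\s A$. The set of $M\in S$ with $T\cap G(x_M)\in\I$ belongs to $\I$, and removing it from $S$ leaves a splitting of $A$ whose first coordinate is $\J$-positive. So Lemma~\ref{cover} applies to the family of first coordinates of splittings of $A$.
\end{proof}

Fix a positive set $A$. We iterate the claim, defining sets $A_s\s A$ for certain $s\in{}^{<\omega}H$ of even length. Let $A_{\langle\rangle}:=A$. If $A_s$ is defined and $U\in\B$, apply Claim~\ref{split} to $A_s\cap[U]$. This gives a set $D_{s,U}\s H$ and splittings
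\[
\bigl(A_{s\cat\langle U,a\rangle},\,T_{s\cat\langle U,a\rangle}\bigr)\qquad(a\in D_{s,U})
\]
of $A_s\cap[U]$ such that
\[
E_{s\cat\langle U\rangle}:=(A_s\cap[U])\setminus\du_{a\in D_{s,U}}A_{s\cat\langle U,a\rangle}
\]
is null. The indices $s\cat\langle U\rangle$ are elements of $H$, so the diagonal union $E$ of all the sets $E_{s\cat\langle U\rangle}$ is null. Take any $M\in A\setminus E$ and put $x:=x_M$. We show that $M$ is a winner in $A$.

We choose $s_k\in{}^{<\omega}M$ with $M\in A_{s_k}$ by recursion on $k$, starting from $s_0:=\langle\rangle$. Given $s_k$, let $U:=U_{x,k}$, so that $M\in A_{s_k}\cap[U]$. Since $U\in\B_x\s M$ and $M$ is sequence-closed, $s_k\cat\langle U\rangle\in M$. As $M\notin E$, this gives $M\notin E_{s_k\cat\langle U\rangle}$. Hence $M\in A_{s_k\cat\langle U,a\rangle}$ for some $a\in D_{s_k,U}\cap M$, and we let $s_{k+1}:=s_k\cat\langle U,a\rangle$.

For each $k$, the pair $(A_{s_{k+1}},T_{s_{k+1}})$ is a splitting of $A_{s_k}\cap[U_{x,k}]$, and $M$ lies in its first coordinate. So
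\[
W_k:=T_{s_{k+1}}\cap G(x)
\]
is a positive subset of $A\cap G(x)\cap[U_{x,k}]$. If $k<l$, then $W_l\s A_{s_l}\s A_{s_{k+1}}$ and $W_k\s T_{s_{k+1}}$, so $W_l$ and $W_k$ are linked. Thus $M$ is a winner in $A$.
\end{proof}

\begin{proof}[Proof of Theorem~C]
Lemmas~\ref{choice} and~\ref{main} provide a winning pair $(\I,L)$ with $|L|\le2$, and Theorem~\ref{construction} turns it into the required set $Y$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{baumgartner}
{\sc Baumgartner, J.~E.}
\newblock Partition relations for countable topological spaces.
\newblock {\em J. Combin. Theory Ser. A 43}, 2 (1986), 178--195.

\bibitem{eisworth}
{\sc Eisworth, T.}
\newblock Galvin's conjecture and weakly precipitous ideals.
\newblock arXiv:2307.07369, 2023.

\bibitem{eisworthcov}
{\sc Eisworth, T.}
\newblock Covering numbers and pcf theory.
\newblock arXiv:2611.17157, 2026.

\bibitem{fleissner}
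{\sc Fleissner, W.~G.}
\newblock Left separated spaces with point-countable bases.
\newblock {\em Trans. Amer. Math. Soc. 294}, 2 (1986), 665--677.

\bibitem{inamdar}
{\sc Inamdar, T.~C.}
\newblock A Ramsey theorem for the reals.
\newblock arXiv:2405.18431, 2024.

\bibitem{RT}
{\sc Raghavan, D., and Todor{\v c}evi{\'c}, S.}
\newblock Proof of a conjecture of Galvin.
\newblock {\em Forum Math. Pi 8\/} (2020), e15.

\bibitem{ramsey}
{\sc Ramsey, F.~P.}
\newblock On a problem of formal logic.
\newblock {\em Proc. London Math. Soc. (2) 30}, 4 (1929), 264--286.

\bibitem{shelah276}
{\sc Shelah, S.}
\newblock Was Sierpi\'nski right? I.
\newblock {\em Israel J. Math. 62}, 3 (1988), 355--380.

\bibitem{shelah881}
{\sc Shelah, S.}
\newblock The Erd\H{o}s--Rado arrow for singular cardinals.
\newblock {\em Canad. Math. Bull. 52}, 1 (2009), 127--131.

\bibitem{sierpinski20}
{\sc Sierpi\'nski, W.}
\newblock Sur une propri\'et\'e topologique des ensembles d\'enombrables denses en soi.
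\newblock {\em Fund. Math. 1\/} (1920), 11--16.

\bibitem{sierpinski33}
{\sc Sierpi\'nski, W.}
\newblock Sur un probl\`eme de la th\'eorie des relations.
\newblock {\em Ann. Scuola Norm. Super. Pisa Cl. Sci. (2) 2}, 3 (1933), 285--287.

\bibitem{todorcevic}
{\sc Todor{\v c}evi{\'c}, S.}
\newblock {\em Introduction to Ramsey spaces}, vol.~174 of {\em Annals of Mathematics Studies}.
\newblock Princeton University Press, Princeton, NJ, 2010.

\end{thebibliography}
\end{document}
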